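\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\red}{\mathrm{red}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Reducedness of twisted loop groups by a tangent space computation}
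\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the reducedness of twisted loop groups, uniformly in the group and the characteristic, from the existence of a morphism from an affine space to the group that is smooth at the origin.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The problem}
A semisimple group $G$ over $k\ls{t}$ is smooth, but its loop group $LG$ can fail to be reduced. Pappas--Rapoport~\cite{PR} observed this for $PGL_2$ in characteristic $2$. Such failures are confined to the case where $\operatorname{char}(k)$ divides the order of $\pi_1(G)$, a fact that was established in several stages.

Groups defined over $k$ were treated by Beilinson--Drinfeld~\cite{BD} and Laszlo--Sorger~\cite{LS} in characteristic zero, and by Faltings~\cite{Fal} in every characteristic when they are simply connected. Pappas--Rapoport~\cite[Theorem~6.1]{PR} settled tamely ramified groups for perfect $k$. Fakhruddin--Haines--Louren\c{c}o--Richarz~\cite{FHLR} allowed wild ramification, leaving out odd unitary groups in characteristic $2$. For finite $k$, Louren\c{c}o~\cite[Proposition~2.8]{Lou} obtained the result for all groups, along with its converse, by studying distribution algebras in the condensed setting.

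The general case is due to Ding~\cite{Ding}, whose proof is the most elementary one known to us. It reduces to a simply connected, absolutely almost simple group, and passes to an affine flag variety so that reducedness can be tested on Artinian rings. It then shows that the Artinian loops in a maximal torus are products of unipotent loops. For this last step the torus is decomposed along the Dynkin scheme, and the resulting groups $SL_2$ and $SU_3$ are handled by matrix identities.

\subsection{Main results}
We give a shorter proof of Ding's theorem in its full generality.

\begin{Theorem}\label{thm:main}
Let $G$ be a connected semisimple group over $k\ls{t}$, where $k$ is an arbitrary field. If $\operatorname{char}(k)\nmid\#\pi_1(G)$, then $LG$ is geometrically reduced.
\end{Theorem}

In particular, $LG$ is reduced when $k$ is algebraically closed and $G$ is simply connected. The proof rests on the following criterion, which involves no structure theory.

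\begin{Theorem}[See Section~\ref{subsec:criterion}]\label{thm:criterion}
Let $k$ be algebraically closed and let $G$ be a smooth affine group over $K=k\ls{t}$. Suppose that there is a morphism of $K$-schemes $f\colon\bA^N_K\to G$ which sends $0$ to $1$ and is smooth at $0$. Then $LG$ is reduced.
\end{Theorem}

The idea is that loops with coefficients in a reduced ring are harmless, so there is no need to write them as products of unipotent loops. Only loops infinitesimally close to $1$ require attention, and these lift through $f$ by smoothness. For $G$ as in Theorem~\ref{thm:main}, we take $f$ to be a product of conjugates of the unipotent radical of a Borel subgroup. Its smoothness is a statement about a tangent map, so it can be checked over $\overline K$, where $G$ is split and ramification plays no role.

As a result, the proof has no case distinction. It does not use simply connected covers, the decomposition into simple factors, Dynkin schemes, unitary groups, or the Kneser--Tits problem over fields. A short Newton iteration takes the place of Bruhat--Tits theory and affine flag varieties. Apart from textbook material, we quote only the three facts in Section~\ref{subsec:facts}, all of which are also used in~\cite{Ding}.

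\subsection{Consequences}
As in~\cite{Ding}, the theorem passes to affine Grassmannians and affine flag varieties. Let $\mathcal G$ be a smooth affine group scheme over $k\ps{t}$ with generic fiber $G$, for instance a parahoric model, and put $\Fl_{\mathcal G}=LG/L^+\mathcal G$.

\begin{Corollary}
Under the hypotheses of Theorem~\ref{thm:main}, $\Fl_{\mathcal G}$ is geometrically reduced.
\end{Corollary}

\begin{proof}
By~\cite[Theorem~1.4]{PR}, $\Fl_{\mathcal G}$ is an ind-scheme $\colim Y_i$ with each $Y_i$ of finite type, and $LG\to\Fl_{\mathcal G}$ has sections \'etale locally. Extend scalars to $\bar k$. Each $Y_i$ has an affine \'etale cover whose map to $\Fl_{\mathcal G}$ lifts to $LG$. By Theorem~\ref{thm:main} this map factors through a reduced affine scheme, hence through some $(Y_j)_\red$. Faithful flatness gives $Y_i\subset(Y_j)_\red$.
\end{proof}

\subsection{Contents of the paper}
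Section~\ref{sec:background} fixes the definitions and reduces to an algebraically closed field $k$. In Section~\ref{sec:reduction} we prove Theorem~\ref{thm:criterion}, which reduces Theorem~\ref{thm:main} to the construction of $f$. Section~\ref{sec:lie} carries out that construction.

\subsection{Attribution}
The principle that unipotent loops should account for all infinitesimal directions of $LG$ is common to the earlier proofs; see \cite{LS}, \cite{Fal}, \cite[Section~9]{PR}, \cite[Lemma~4.26]{FHLR}, \cite{Lou} and \cite{Ding}. Louren\c{c}o's argument, like ours, works infinitesimally at the identity and then translates. The passage to Artinian rings in Proposition~\ref{prop:embedding} is modeled on the test of Haines--Louren\c{c}o--Richarz~\cite[Lemma~8.6]{HLR}.

Lemma~\ref{lem:newton} is a form of the classical Newton--Hensel approximation, for which see Elkik~\cite{Elk} and Bouthier--\v{C}esnavi\v{c}ius~\cite[Section~2.2]{BC}. Related structure results for loop spaces are in Drinfeld~\cite[Section~6]{Dri}. The Lie algebra computation of Section~\ref{sec:lie} is also classical, and we recall the use of a smooth product of conjugates of unipotent radicals from the work of Gille--Stavrova~\cite{GS} on Whitehead groups over Henselian rings. Our contribution is Theorem~\ref{thm:criterion} and the observation that these ingredients suffice. All of the statements mentioned in this subsection that we need are proved below.

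\section{Background on loop groups}\label{sec:background}

In this section $k$ is any field and $K=k\ls{t}$.

\subsection{Ind-schemes}
An ind-scheme over $k$ is a functor on $k$-algebras that is a filtered colimit of $k$-schemes along closed immersions.

\begin{Definition}
An ind-scheme is \emph{reduced} if it is such a colimit of reduced schemes. It is \emph{geometrically reduced} if its base change to $\bar k$ is reduced.
\end{Definition}

\subsection{Twisted loop groups}\label{subsec:loops}
The loop space of an affine $K$-scheme $X$ of finite type is the functor $LX(R)=X(R\ls{t})$ on $k$-algebras. Fix a closed immersion $X\subset\bA^n_K$. For $m\ge0$, put
\[
L_mX(R)=X(R\ls{t})\cap\bigl(t^{-m}R\ps{t}\bigr)^n.
\]
The equations of $X$ impose polynomial conditions on the coefficients of the $n$ series. Thus $L_mX$ is an affine $k$-scheme, say $L_mX=\Spec R_m$. The maps $R_{m'}\to R_m$ for $m'\ge m$ are surjective, and $LX=\colim_m L_mX$.

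\begin{Lemma}\label{lem:test}
Suppose that for every $m$ there is $m'\ge m$ such that $R_{m'}\to R_m$ kills all nilpotent elements. Then $LX$ is reduced.
\end{Lemma}

\begin{proof}
The hypothesis says that $L_mX\subset(L_{m'}X)_\red$. Hence $LX=\colim_m(L_mX)_\red$.
\end{proof}

\subsection{Reduction}\label{subsec:basechange}
For a $\bar k$-algebra $R$, the ring $R\ls{t}$ is an algebra over $\bar k\ls{t}$. Therefore
\[
LG\otimes_k\bar k=L\bigl(G\otimes_K\bar k\ls{t}\bigr).
\]
The hypotheses of Theorem~\ref{thm:main} are preserved by this extension of scalars. So it suffices to prove that $LG$ is reduced when $k$ is algebraically closed.

\section{Reduction of the problem}\label{sec:reduction}

From now on, $k$ is algebraically closed and $K=k\ls{t}$.

\subsection{Bounded loops}
Let $X\subset\bA^n_K$ be a smooth closed subscheme, and let $R_m$ be as in Section~\ref{subsec:loops}. The rings $R_m$ are usually not Noetherian. The next lemma gets around this.

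\begin{Lemma}\label{lem:newton}
Each $R_m$ embeds as a $k$-algebra in a polynomial ring $A[y_1,y_2,\dots]$, where $A$ is a finitely generated $k$-algebra.
\end{Lemma}

\begin{proof}
After multiplying the coordinates $x=(x_1,\dots,x_n)$ by $t^m$, we may assume $m=0$. Let $J\subset K[x]$ be the ideal of $X$, and choose generators $p=(p_1,\dots,p_s)$ lying in $k\ps{t}[x]$. Since $X$ is smooth, $K[x]/J^2\to K[x]/J$ has a $K$-algebra section. Let $r_i\in K[x]$ represent the image of $x_i$ under this section, and put $r=(r_1,\dots,r_n)$. Then $r_i-x_i\in J$ and $p_l(r)\in J^2$. Hence, for some $c\ge0$, we can write
\begin{equation}\label{eq:newton}
r_i-x_i=\sum_l a_{il}\,p_l,\qquad p_l(r)=\sum_{u,v}b_{luv}\,p_up_v,
\qquad a_{il},\,b_{luv}\in t^{-c}k\ps{t}[x].
\end{equation}
Consider the functor of approximate solutions
\[
Z(R)=\{\xi\in R\ps{t}^n\mid p(\xi)\equiv0\bmod t^{c+1}\}.
\]
Its defining condition involves only the coefficients of $1,t,\dots,t^c$ in $\xi$. Thus $Z=\Spec A[y_1,y_2,\dots]$, where $A$ is finitely generated and the $y_j$ are the remaining coefficients.

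If $\xi\in R\ps{t}^n$ satisfies $p(\xi)\equiv0\bmod t^{c+e}$ with $e\ge1$, then \eqref{eq:newton} gives
\[
r(\xi)-\xi\in t^eR\ps{t}^n,\qquad p(r(\xi))\equiv0\bmod t^{c+2e}.
\]
So for $\xi\in Z(R)$ the sequence $\xi,\,r(\xi),\,r(r(\xi)),\dots$ converges $t$-adically to a point $\rho(\xi)\in L_0X(R)$. This construction is functorial in $R$, and $\rho(\xi)=\xi$ if $p(\xi)=0$. Therefore $\rho\colon Z\to L_0X$ is a retraction of the inclusion $L_0X\subset Z$, and $\rho^*\colon R_0\to A[y_1,y_2,\dots]$ is injective.
\end{proof}

\begin{Proposition}\label{prop:embedding}
Each $R_m$ embeds in a $k$-algebra of the form $C=S\oplus I$, where $S$ is a reduced $k$-subalgebra and $I$ is a nilpotent ideal.
\end{Proposition}

\begin{proof}
Take $A$ as in Lemma~\ref{lem:newton}. Let $0=\mathfrak q_1\cap\dots\cap\mathfrak q_d$ be a primary decomposition in $A$, and let $\mathfrak p_i$ be the radical of $\mathfrak q_i$. Then $A$ embeds in the product of the Artinian local rings $A_i=(A/\mathfrak q_i)_{\mathfrak p_i}$. As $k$ is perfect, Cohen's theorem~\cite[Theorem~28.3]{Mat} gives $A_i=\kappa_i\oplus\mathfrak m_i$, where $\mathfrak m_i$ is the maximal ideal and $\kappa_i$ is a subfield containing $k$. With $y=(y_1,y_2,\dots)$, take
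\[
C=\prod_iA_i[y],\qquad S=\prod_i\kappa_i[y],\qquad I=\prod_i\mathfrak m_i[y].\qedhere
\]
\end{proof}

\subsection{Proof of the criterion}\label{subsec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Embed $G$ in an affine space, write $L_mG=\Spec R_m$, and fix $m$. Choose an embedding $R_m\hookrightarrow C=S\oplus I$ as in Proposition~\ref{prop:embedding}, and let $g\in G(C\ls{t})$ be the corresponding loop. We will lift $g$ to a loop with coefficients in a reduced ring.

Let $g_0\in G(S\ls{t})$ be the image of $g$ under the projection $C\to S$. Using $S\subset C$, we also regard $g_0$ as an element of $G(C\ls{t})$. The kernel of the surjection $C\ls{t}\to S\ls{t}$ is the nilpotent ideal $I\ls{t}$, and modulo this ideal $g_0^{-1}g$ equals $1=f(0)$. The infinitesimal lifting property, applied to an open neighborhood of $0$ on which $f$ is smooth, gives
\[
g=g_0\,f(\xi)\qquad\text{for some }\xi\in C\ls{t}^N.
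\]
Choose a surjection of $S$-algebras $P\to C$, with $P$ a polynomial ring over $S$ in possibly infinitely many variables. Then $P$ is reduced. Lift $\xi$ coefficient by coefficient to $\tilde\xi\in P\ls{t}^N$. The loop $g_0f(\tilde\xi)\in G(P\ls{t})$ lifts $g$, and it belongs to $L_{m'}G(P)$ for some $m'\ge m$. It follows that the two composites
\[
R_{m'}\longrightarrow P\longrightarrow C,\qquad R_{m'}\longrightarrow R_m\hookrightarrow C
\]
agree, since both classify $g$. The first kills all nilpotent elements because $P$ is reduced. As $R_m\to C$ is injective, $R_{m'}\to R_m$ kills them too. Lemma~\ref{lem:test} finishes the proof.
\end{proof}

\subsection{Reduction to the Lie algebra}
In view of Section~\ref{subsec:basechange} and Theorem~\ref{thm:criterion}, Theorem~\ref{thm:main} follows from the next statement, which we prove in Section~\ref{sec:lie}.

\begin{Proposition}\label{prop:chart}
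Let $G$ be a connected semisimple group over $K$ with $\operatorname{char}(k)\nmid\#\pi_1(G)$. Then there is a morphism $f\colon\bA^N_K\to G$ which sends $0$ to $1$ and is smooth at $0$.
\end{Proposition}

\section{Generation of the Lie algebra}\label{sec:lie}

Let $G$ be as in Proposition~\ref{prop:chart}. Recall that $\pi_1(G)$ is the quotient of the cocharacter lattice of a maximal torus of $G_{\overline K}$ by the coroot lattice.

\subsection{Borel subgroups and rational points}\label{subsec:facts}
We use three standard facts.
\begin{enumerate}
\item[(i)] The group $G$ has a Borel subgroup $B$ defined over $K$. This is the theorem of Steinberg~\cite[Theorem~1.9]{Ste} and Borel--Springer~\cite[8.6]{BS} for fields of dimension at most $1$. It applies because $K$ is a $C_1$ field; see \cite[II.3.3 and III.2.3]{Ser}.
\item[(ii)] The unipotent radical $U$ of $B$ is isomorphic to an affine space as a $K$-scheme \cite[Expos\'e~XXVI, Corollaire~2.5]{SGA3}.
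\item[(iii)] The set $G(K)$ is Zariski dense in $G$, since $G$ is connected reductive and $K$ is infinite \cite[Corollary~18.3]{Bor}.
\end{enumerate}
Put $\fg=\Lie G$ and $\fu=\Lie U$.

\subsection{Conjugates of the unipotent radical}

\begin{Lemma}\label{lem:span}
The subspaces $\Ad(g)\fu$, for $g\in G(K)$, span $\fg$ over $K$.
\end{Lemma}

\begin{proof}
Let $\fv$ be their span. Its stabilizer in $G$ is a closed subscheme containing $G(K)$. By (iii) and the smoothness of $G$, this stabilizer is all of $G$. Hence $\bar\fv=\fv\otimes_K\overline K$ is stable under $G(\overline K)$ and is an ideal of $\bar\fg=\fg\otimes_K\overline K$.

Choose a maximal torus $T\subset B_{\overline K}$, and write $\bar\fg=\Lie T\oplus\bigoplus_\alpha\bar\fg_\alpha$. The space $\bar\fv$ contains $\bar\fg_\alpha$ for every positive root $\alpha$. Conjugating by a representative of the reflection in $\alpha$, we see that it also contains $\bar\fg_{-\alpha}$.

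The homomorphism $SL_2\to G_{\overline K}$ attached to $\alpha$ shows that $d\alpha^\vee(1)\in[\bar\fg_\alpha,\bar\fg_{-\alpha}]\subset\bar\fv$. Under the identification $\Lie T=X_*(T)\otimes_{\mathbb Z}\overline K$, this element is $\alpha^\vee\otimes1$. So $\bar\fg/\bar\fv$ is a quotient of
\[
\Bigl(X_*(T)\big/\textstyle\sum_\alpha\mathbb Z\alpha^\vee\Bigr)\otimes_{\mathbb Z}\overline K=\pi_1(G)\otimes_{\mathbb Z}\overline K,
\]
which vanishes because $\#\pi_1(G)$ is invertible in $K$.
\end{proof}

\begin{Remark}
This is the only use of the hypothesis on $\pi_1(G)$. For $PGL_2$ in characteristic $2$, the span $\fv$ is the image of $\mathfrak{sl}_2$, which has codimension one in $\fg$.
\end{Remark}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:chart}]
By Lemma~\ref{lem:span}, there are $g_1,\dots,g_d\in G(K)$ such that $\fg=\sum_i\Ad(g_i)\fu$. Define
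\[
f\colon U^d\longrightarrow G,\qquad(u_1,\dots,u_d)\longmapsto(g_1u_1g_1^{-1})\cdots(g_du_dg_d^{-1}).
\]
It sends $(1,\dots,1)$ to $1$. Its tangent map at that point is $(v_i)\mapsto\sum_i\Ad(g_i)v_i$, which is surjective. Since $U^d$ and $G$ are smooth over $K$, the morphism $f$ is smooth at $(1,\dots,1)$. By (ii), we may identify $U^d$ with some $\bA^N_K$, and after a translation $(1,\dots,1)$ becomes the origin.
\end{proof}

This proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem{Bor} A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BS} A.~Borel and T.~A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968), 443--497.

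\bibitem{BC} A.~Bouthier and K.~\v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022); arXiv:1908.07480.

\bibitem{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes (SGA~3), Tome III}, Documents Math\'ematiques 8, Soc. Math. France, 2011.

\bibitem{Ding} Z.~Ding, \emph{Reducedness of twisted loop groups}, arXiv:2510.07805.

\bibitem{Dri} V.~Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 263--304.

\bibitem{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{6} (1973), 553--603.

\bibitem{FHLR} N.~Fakhruddin, T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{Singularities of local models}, Math. Ann. \textbf{391} (2025).

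\bibitem{Fal} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem{GS} P.~Gille and A.~Stavrova, \emph{$R$-equivalence on reductive group schemes}, arXiv:2107.01950.

\bibitem{HLR} T.~Haines, J.~Louren\c{c}o and T.~Richarz, \emph{On the normality of Schubert varieties: remaining cases in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{30} (1997), 499--525.

\bibitem{Lou} J.~Louren\c{c}o, \emph{Distributions and normality theorems}, arXiv:2312.17121.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

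\bibitem{Ser} J.-P. Serre, \emph{Cohomologie galoisienne}, fifth ed., Lecture Notes in Mathematics 5, Springer, 1994.

\bibitem{Ste} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
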